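# The exact order of the Le Cam distance for regression under fractional noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that regression under fractional Gaussian noise is asymptotically equivalent to its continuous-time version if and only if the smoothness of the regression function exceeds $\max(1/2,1-H)$. This holds for every Hurst index $H\in(0,1)$, without boundary or symmetry conditions, and disproves a conjecture of Schmidt-Hieber. On Sobolev balls we determine the Le Cam distance up to constant factors. The results extend to stationary Gaussian errors with a power-law spectrum, including ARFIMA errors.

## 1. Introduction

Let $(N_k)$ be a centred stationary Gaussian sequence and $B^H$ a fractional Brownian motion. We compare the experiments

$$Y_k=f(k/n)+N_k,\qquad k=1,\dots,n,\tag{1}$$

$$Y_t=\int_0^t f(u)\,du+n^{H-1}B^H_t,\qquad t\in[0,1].\tag{2}$$

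Write $\Delta_n(\Theta)$ for their Le Cam distance over $f\in\Theta$, with total variation normalised as a supremum over events. The main example is fractional Gaussian noise (fGN), $N_k=B^H_k-B^H_{k-1}$.

### Previous results

For $H=1/2$, asymptotic equivalence for smoothness $\alpha>1/2$ is due to Brown and Low [2], and its failure at $\alpha=1/2$ to Brown and Zhang [3]. Rohde [9] and Reiß [8] obtained $\Delta_n\lesssim n^{1/2-\alpha}$ on periodic Sobolev balls.

For $H\neq1/2$, the best results I know are those of Schmidt-Hieber [12]. Let $(\omega_k)_{k\in\mathbb Z}$ be the ordered real zeros of the Bessel function $J_{1-H}$, with $\omega_0=0$, and put

$$\Theta_H(\alpha,R)=\Big\{f=\sum_k\theta_ke^{2i\omega_k\cdot}:\ \theta_{-k}=\bar\theta_k,\ \sum_k(1+|k|)^{2\alpha}|\theta_k|^2\le R^2\Big\}.$$

Let $\Theta_H^{\rm sym}(\alpha,R)$ be the subclass with $f=-f(1-\cdot)$. For fGN, [12] proves:

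- equivalence on $\Theta_H(\alpha,R)$ for $H\ge1/2$ and $\alpha>1/2$;
- equivalence on $\Theta^{\rm sym}_H(\alpha,R)$ for $1/4<H<1/2$ and $\alpha>\frac{1-H}{H+1/2}+H-\frac12$;
- non-equivalence for $\alpha=1/2$ and for $\alpha<1-H$.

That paper leaves $H\le1/4$ open and conjectures that equivalence fails for small $H$. It also argues heuristically that equivalence fails on the full class $\Theta_H(\alpha,R)$ when $H<1/2$.

Other equivalence results for dependent errors concern noise that a wavelet basis decorrelates exactly (Carter [4]) and Gauss–Markov processes (Dette and Kroll [6]). They do not settle these questions.

### New results

Let $W^\alpha(R)$ be the ball of radius $R$ in the $L^2$-Sobolev space of order $\alpha$ on $(0,1)$, with no boundary conditions. For $\alpha\le1/2$ we keep only the continuous members of each class. Put

$$\alpha_*=\max(\tfrac12,1-H),$$

$$r_1=\alpha-\alpha_*,\qquad r_2=\frac{\alpha-1/2}{\alpha+1/2-H},\qquad r_3(\rho)=\frac{\rho\alpha-(1-H)/2}{\alpha+1-H}.$$

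Throughout, $n$ is large. Implied constants may depend on $H,\alpha,R$ and the law of the noise, but not on $n$.

**Theorem 1.** *Let the errors be fGN with any $H\in(0,1)$, and let $\alpha,R>0$.*

*(a) Let $\Theta$ be $W^\alpha(R)$, a Hölder ball of order $\alpha$, $\Theta_H(\alpha,R)$ or $\Theta_H^{\rm sym}(\alpha,R)$. Then $\Delta_n(\Theta)\to0$ if and only if $\alpha>\alpha_*$.*

*(b) For $\alpha>\alpha_*$,*
$$\Delta_n(W^\alpha(R))\asymp n^{-\min\{r_1,\ r_2,\ r_3(1+2H)\}}.$$

The three exponents come from aliasing, from the boundary, and from the shape of the noise spectrum. Each can be the smallest. For $H=1/20$ and $\alpha=1,2,10$, the minimum is $r_1,r_3,r_2$ respectively.

Theorem 1 follows from a result for general noise. Write

$$\operatorname{Cov}(N_j,N_k)=\frac1{2\pi}\int_{-\pi}^\pi e^{i(j-k)\lambda}w(\lambda)\,d\lambda,\qquad w_0(\lambda)=\sin(\pi H)\Gamma(2H+1)|\lambda|^{1-2H}.$$

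For $\rho>0$, say that the noise has *order $\rho$* if, on $[-\pi,\pi]$,

$$w=w_0(1+\eta),\qquad \inf(1+\eta)>0,\qquad |\eta(\lambda)|\lesssim|\lambda|^\rho .$$

The order is *exact* if $\eta(\lambda)/|\lambda|^\rho\to\kappa\ne0$ as $\lambda\to0$. After multiplication by a constant, every stationary invertible Gaussian ARFIMA sequence with memory parameter $H-1/2$ has order $2$.

**Theorem 2.** *Let $H\in(0,1)$ and $\alpha>1/2$. Let the noise have order $\rho$, and write $r_3=r_3(\rho)$.*

*(a) Unless $\rho=1$ and $\alpha=H+1/2$,*
$$\Delta_n(W^\alpha(R))\lesssim n^{-r_1}+n^{-r_2}+n^{-r_3}.$$

*(b) Always $\Delta_n(W^\alpha(R))\gtrsim\min(1,n^{-r_1}+n^{-r_2})$. If the order is exact, then also $\Delta_n(W^\alpha(R))\gtrsim\min(1,n^{-r_3})$.*

At the excluded point, (a) applies with any $\rho<1$, so the bound holds up to a factor $n^{o(1)}$. Hence, for noise of exact order $\rho$, equivalence on $W^\alpha(R)$ holds precisely when

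$$\alpha>\max\Big\{\frac12,\ 1-H,\ \frac{1-H}{2\rho}\Big\}.$$

**Remark on independent errors.** For $H=1/2$ and $\alpha>1$, Theorem 1 gives the order $n^{-1+1/(2\alpha)}$. The faster rate $n^{1/2-\alpha}$ is stated for non-periodic balls in Section 3.3 of the arXiv version of [8]. By our lower bound, that rate holds only for $\alpha\le1$. The equivalence asserted there is unaffected. For a quick check that a boundary term is present, test $0$ against $f(t)=t/\sqrt n$. The squared signal-to-noise ratio is $\frac13+\frac1{2n}+\frac1{6n^2}$ in (1) and $\frac13$ in (2), so $\Delta_n\gtrsim1/n$.

**Method.** The heuristic obstructions in [12] concern one coupling, which matches the noise exactly and puts all the error into the mean. We divide the error between mean and covariance, scale by scale. The boundary contributes an error of bounded rank at each scale, and such an error is cheap to put into the covariance.

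## 2. Preliminaries

Set

$$d=H-\tfrac12,\qquad \varepsilon=n^{H-1},\qquad \beta=\alpha-d,\qquad \delta_j=2^j/n .$$

For $\alpha>1/2$ put $K_1=\varepsilon^{-1/\beta}$ and $K_2=\varepsilon^{-1/(\beta+1/2)}\le K_1$. Direct calculation gives

$$\varepsilon^{-1}n^{-\beta}=n^{1/2-\alpha},\qquad K_1/n=n^{-r_2},\qquad \sqrt{K_2}\,(K_2/n)^\rho=n^{-r_3},\tag{3}$$

$$r_3-(\alpha-\tfrac12)=\frac{\alpha(\rho-\beta)}{\beta+1/2},\qquad \rho r_2-r_3=\frac{(1-H)(\beta-\rho)}{\beta(2\beta+1)}.\tag{4}$$

Note that $0<r_2<1$. Fix an integer $\ell\ge3/r_2+2\rho$.

### Gaussian shifts

Let $Q(f)=|Sf|^2$, where $S$ is a linear map into a separable Hilbert space. Consider the experiment of observing $Sf$ in standard white noise. Up to equivalence it depends only on the *information form* $Q$. Indeed, two choices of $S$ differ by an isometry of their closed ranges, and the noise orthogonal to the range is uninformative.

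Write $\Delta(Q,Q')$ for the Le Cam distance between two such experiments over $\Theta$. The total variation distance between two shifts at distance $x$ is $\Psi(x)=2\Phi(x/2)-1\le x$. So if $S,S'$ map into the same space,

$$\Delta(Q,Q')\le\sup_{f\in\Theta}|Sf-S'f|.\tag{5}$$

Markov kernels contract total variation. So if $0,f\in\Theta$,

$$2\Delta(Q,Q')\ge\big|\Psi(\sqrt{Q(f)})-\Psi(\sqrt{Q'(f)})\big|.\tag{6}$$

### Sobolev spaces

Let $\hat g(\xi)=\int e^{-i\xi t}g(t)\,dt$, and let $\|\cdot\|_{s,\mathbb R}$ be the norm of the $L^2$-Sobolev space $W^s(\mathbb R)$. Let $W^s$ be the space of restrictions to $(0,1)$, with quotient norm $\|\cdot\|_s$. Let $\widetilde W^s$ be the subspace of $W^s(\mathbb R)$ of elements supported in $[0,1]$. We use three standard facts.

1. $C_c^\infty(0,1)$ is dense in $\widetilde W^s$, and $W^s$ is the dual of $\widetilde W^{-s}$. For $|s|<1/2$, $W^s$ and $\widetilde W^s$ coincide, and step functions are dense in them. Smooth multipliers and affine changes of variable act boundedly. See [7, Chapter 3].

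2. There is a linear extension operator $\mathrm{Ext}$, bounded from $W^s$ to $W^s(\mathbb R)$ for all $s$ [10].

3. Put $s_0=\max(\alpha,\ell+1)$. Sufficiently regular wavelets on the interval [5] give spaces $V_0\subset V_1\subset\dots\subset W^{s_0}$ with $\dim V_j\lesssim2^j$. Their $L^2$-projections $P_j$, with $P_{-1}=0$, satisfy
$$\|f\|_s^2\asymp\sum_{j\ge0}4^{js}\|(P_j-P_{j-1})f\|_{L^2}^2,\qquad -\tfrac12<s\le s_0.$$
The case of negative $s$ follows by duality.

By the third fact, the $P_j$ are uniformly bounded on $W^\alpha$, and

$$\|f\|_s\lesssim2^{j(s-d)}\|f\|_d\qquad(f\in V_j,\ d\le s\le s_0),\tag{7}$$

$$\sum_{j\ge0}4^{j\beta}\|f-P_{j-1}f\|_d^2\lesssim\|f\|_\alpha^2.\tag{8}$$

### The continuous experiment

Define

$$[g,u]=\frac1{2\pi}\int_{\mathbb R}\hat g\,\overline{\hat u}\,w_0,\qquad [g]^2=[g,g].$$

For step functions, $[g,u]$ is the covariance of $\int g\,dB^H$ and $\int u\,dB^H$; see [12, (12)]. For $g$ supported in $[0,1]$ and fixed $t\ge0$,

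$$\|g\|_{t-d,\mathbb R}^2\asymp\int(1+|\xi|^{2t})|\hat g|^2w_0 .\tag{9}$$

Only low frequencies need comment. Compact support gives $\sup_{|\xi|\le1}|\hat g(\xi)|\lesssim\|g\|_{t-d,\mathbb R}$. Since $w_0$ is locally integrable, this bounds the right side of (9) by the left. It also shows that a sufficiently small fixed neighbourhood of $0$ contributes at most half of the left side, which gives the converse.

Let $Lg$ be the restriction to $(0,1)$ of the inverse Fourier transform of $w_0\hat g$. Splitting at $|\xi|=1$ shows that $L:\widetilde W^{t-d}\to W^{t+d}$ is bounded. Moreover $\langle Lg,u\rangle=[g,u]$. By (9) and the Riesz representation theorem, $L:\widetilde W^{-d}\to W^d$ is an isomorphism. Put $g_f=L^{-1}f$.

In (2) we observe $\int u\,dY=[g_f,u]+\varepsilon\int u\,dB^H$ for all step functions $u$. So (2) is a Gaussian shift with information form

$$I(f)=\varepsilon^{-2}[g_f]^2\asymp\varepsilon^{-2}\|f\|_d^2 .$$

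Let $\mu_f$ be the image of the measure $(2\pi\varepsilon^2)^{-1}|\hat g_f|^2w_0\,d\xi$ under $\xi\mapsto\lambda=\xi/n$. Its total mass is $I(f)$.

### The discrete experiment

Let $\Sigma$ be the covariance matrix of $(N_1,\dots,N_n)$, and put $|v|_\Sigma^2=v^\top\Sigma^{-1}v$. Define

$$\mathrm{pt}(f)_k=f(k/n),\qquad \mathrm{av}(f)_k=n\int_{(k-1)/n}^{k/n}f,$$

$$I_{\rm pt}(f)=|\mathrm{pt}(f)|_\Sigma^2,\qquad I_{\rm av}(f)=|\mathrm{av}(f)|_\Sigma^2 .$$

Then $\Delta_n=\Delta(I_{\rm pt},I)$.

## 3. Comparing Gaussian shifts scale by scale

The next lemma develops an idea of Reiß [8, Section 4]. For random designs, he compares covariances at low frequencies and uses a triangular factorisation at high frequencies.

**Lemma 3.** *Let $\{0\}=V_{-1}\subset V_0\subset\dots\subset V_J$ be finite-dimensional spaces, and let $\Theta\subset V_J$ be bounded. Let $Q_0,Q_1$ be positive definite forms on $V_J$ such that $D=Q_1-Q_0$ satisfies $|D|\le Q_0/2$. Put*

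$$e_j(f)=\inf_{v\in V_{j-1}}Q_0(f-v)^{1/2},\qquad e_j=\sup_{f\in\Theta}e_j(f).$$

*The following hold with an absolute constant $C$.*

*(i) Suppose that for each $j$, $|D|\le a_jQ_0$ on $V_j$, and $|D|\le b_jQ_0$ on a subspace of codimension at most $q$ in $V_j$. Then*

$$\Delta(Q_0,Q_1)\le C\sum_{j=0}^J\Big(a_j\min(\sqrt q,e_j)+b_j\min(\sqrt{\dim V_j},e_j)\Big).$$

*(ii) Suppose that $|D(u,v)|^2\le a_ia_jQ_0(u)Q_0(v)$ for all $u\in V_i$ and $v\in V_j$. Then*

$$\Delta(Q_0,Q_1)^2\le C\sup_{f\in\Theta}\sum_{i=0}^J\Big(\sum_{j=i}^J\sqrt{a_ia_j}\,e_j(f)\Big)^2 .$$

*Proof.* Put $Q_t=Q_0+tD$ for $t\in[0,1]$. Fix $t$ and give $V_J$ the Euclidean structure of $Q_t$. The experiment with form $Q_t$ then observes $f+\zeta$, with $\zeta$ standard normal. Suppose that

$$D(v)=2\langle(M+M')v,v\rangle\tag{10}$$

for linear maps $M,M'$ that are bounded uniformly in $t$.

For small $s>0$, apply the invertible map $1+sM$ to the observation. Replacing the noise $(1+sM)\zeta$ by $\zeta$ costs at most $Cs\|M\|_{\rm HS}$ in total variation, by Pinsker's inequality and the formula for the Gaussian Kullback–Leibler divergence. Adding $sM'f$ to the mean costs at most $s|M'f|$.

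The resulting experiment has information form

$$|(1+sM+sM')v|^2=Q_{t+s}(v)+s^2|(M+M')v|^2 .$$

Its distance from $Q_{t+s}$ is $O(s^2)$, by (5) and the local Lipschitz continuity of the square root on positive definite matrices. The constant in $O(s^2)$ may depend on the data of the lemma, but not on $t$ or $s$. Take $s=1/m$, sum over $t=0,s,\dots,1-s$, and let $m\to\infty$. This gives

$$\Delta(Q_0,Q_1)\le C\sup_t\Big(\|M\|_{\rm HS}+\sup_{f\in\Theta}|M'f|\Big).\tag{11}$$

We now construct $M$ and $M'$. Identify $D$ with a symmetric operator, let $\Pi_j$ be the orthogonal projection onto $V_j$, and put

$$E_j=\Pi_j-\Pi_{j-1},\qquad \bar\Pi_j=\tfrac12(\Pi_j+\Pi_{j-1}),\qquad D_j=\Pi_jD\Pi_j .$$

Then $|E_jf|\le\sqrt2\,e_j(f)$, and telescoping gives

$$D(v)=\sum_j\big(D(\Pi_jv)-D(\Pi_{j-1}v)\big)=2\Big\langle\sum_j\bar\Pi_jD_jE_jv,\ v\Big\rangle .$$

So any splitting $M+M'=\sum_j\bar\Pi_jD_jE_j$ satisfies (10).

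For (i), let $P$ project orthogonally onto the given subspace of $V_j$. The operator $PD_jP$ has norm at most $2b_j$ and rank at most $\dim V_j$. The operator $D_j-PD_jP$ has norm at most $4a_j$ and rank at most $2q$. If $A$ is either of these operators, then

$$\|\bar\Pi_jAE_j\|_{\rm HS}\le\|A\|\sqrt{\operatorname{rank}A},\qquad \sup_{f\in\Theta}|\bar\Pi_jAE_jf|\le\sqrt2\,\|A\|e_j .$$

Assign each term $\bar\Pi_jAE_j$ to $M$ or $M'$ according to which bound is smaller, and apply (11).

For (ii), take $M=0$. Since $E_i\bar\Pi_j=0$ for $i>j$,

$$|E_iM'f|\le\sum_{j\ge i}|E_iDE_jf|\le C\sum_{j\ge i}\sqrt{a_ia_j}\,e_j(f).$$

Sum the squares over $i$ and apply (11). ∎

## 4. Regularity of $g_f$

Even for smooth $f$, the function $g_f$ is in general singular at the endpoints. The next lemma bounds this singularity and shows that finitely many linear conditions remove it. Part (a) uses the variational difference-quotient method of Savaré [11], which Borthagaray and Nochetto [1] applied to the fractional Laplacian.

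**Lemma 4.** *(a) For $f\in V_j$ and $x>0$,*
$$\mu_f(|\lambda|>x)\lesssim\min(1,\delta_j/x)\,I(f).$$

*(b) On a subspace of codimension at most $2\ell$ in $V_j$,*
$$\int|\lambda|^{2\ell}d\mu_f\lesssim\delta_j^{2\ell}I(f).$$

*Proof.* (a) Write $g=g_f$. For $0<h\le1/2$ and $b\in\{0,h\}$, let $g_b$ be the push-forward of $g$ under $\phi_b(t)=b+(1-h)t$. It is supported in $[0,1]$, and

$$\hat g_b(\xi)=e^{-ib\xi}\hat g((1-h)\xi),\qquad [g_b]^2=(1-h)^{2d-1}[g]^2,\qquad [g,g_b]=\langle f\circ\phi_b,g\rangle .$$

The identity

$$f(\phi_b(t))-f(t)=(b-ht)\int_0^1f'\big(t+s(b-ht)\big)\,ds$$

shows that $\|f\circ\phi_b-f\|_d\lesssim h\|f\|_{d+1}$, because the affine maps involved send $[0,1]$ into itself and have slopes in $[1/2,1]$. By (7),

$$[g_b-g]^2=[g_b]^2-[g]^2-2\langle f\circ\phi_b-f,g\rangle\lesssim h2^j[g]^2 .$$

Hence $[g_h-g_0]^2\lesssim h2^j[g]^2$. Substituting $y=h/(1-h)$ and rescaling the frequency gives

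$$\int|e^{-iy\xi}-1|^2|\hat g(\xi)|^2w_0(\xi)\,d\xi\lesssim y2^j[g]^2,\qquad 0<y\le1 .$$

The factor $|e^{-iy\xi}-1|$ is bounded below on $1/y\le|\xi|\le2/y$. Summing over dyadic annuli,

$$\int_{|\xi|>X}|\hat g|^2w_0\lesssim2^jX^{-1}[g]^2$$

for $X\ge1$. For $X<1$ this bound is trivial. Take $X=nx$.

(b) Let $f\in W^{d+1}$ and $u=g_{f'}$. Impose the linear condition $\hat u(0)=0$. Then the primitive $G$ of $u$ that vanishes on $(-\infty,0)$ is supported in $[0,1]$ and belongs to $\widetilde W^{1-d}$.

Since $(LG)'=Lu=f'$, the difference $LG-f$ is a constant, which depends linearly on $f$. Impose the second condition that this constant is zero. Then $g_f=G$, so $g_f'=g_{f'}$.

Now impose both conditions on each of $f,f',\dots,f^{(\ell-1)}$. This gives $g_f^{(\ell)}=g_{f^{(\ell)}}$, and so

$$\int|\lambda|^{2\ell}d\mu_f=n^{-2\ell}I(f^{(\ell)}).$$

Apply (7). ∎

## 5. Discrete and continuous information

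We begin with a duality identity. Let $\|\cdot\|_*$ be the norm of $L^2([-\pi,\pi],d\lambda/2\pi)$. Suppose that $A/\sqrt w\in L^2$ and

$$v_k=\frac1{2\pi}\int_{-\pi}^\pi A(\lambda)e^{ik\lambda}d\lambda,\qquad 1\le k\le n.$$

For $x\in\mathbb R^n$ let $X(\lambda)=\sum_{k=1}^nx_ke^{-ik\lambda}$. Since $|v|_\Sigma^2=\sup_x(2x\cdot v-x^\top\Sigma x)$, completing the square gives

$$|v|_\Sigma^2=\|A/\sqrt w\|_*^2-\inf_x\|A/\sqrt w-\sqrt wX\|_*^2 .\tag{12}$$

We apply this to $f=Lg$ with $g\in C_c^\infty(0,1)$. Put

$$G(x)=n^{-2d}g(x/n),\qquad z=\sqrt{w_0}\,\hat G .$$

By scaling, $d\mu_f=|z|^2d\lambda/2\pi$, and the inverse Fourier transform of $w_0\hat G$ equals $f(x/n)$ on $[0,n]$.

Let $\chi(\lambda)=(1-e^{-i\lambda})/(i\lambda)$. For $m=\chi$ or $m=1$, define

$$A(\lambda)=\sum_{l\in\mathbb Z}(w_0\hat Gm)(\lambda+2\pi l),\qquad X(\lambda)=\sum_{l\in\mathbb Z}(\hat Gm)(\lambda+2\pi l).\tag{13}$$

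For $m=\chi$ we get $v=\mathrm{av}(f)$ and $x_k=\int_{k-1}^kG$. For $m=1$ we get $v=\mathrm{pt}(f)$ and $x_k=G(k)$. In both cases $x_k=0$ outside $1\le k\le n$, so $X$ is admissible in (12).

**Lemma 5 (averages).** *Let $0<\sigma\le\min(\rho,1)$, excluding the case $\sigma=\rho=1$. There is a nonnegative quadratic form $U$ on $W^d$ such that*

$$|I_{\rm av}-I|\le U\lesssim I\ \text{ on }W^d,\qquad U\lesssim\delta_j^\sigma I\ \text{ on }V_j\quad(2^j\le n).$$

*Proof.* If $\sigma<1$, let $p=\sigma$. If $\sigma=1$, let $p=\min(\rho,2-2|d|)$, which exceeds $1$.

Use (13) with $m=\chi$, and put $\Omega(\lambda)^2=\sum_{l\ne0}|z(\lambda+2\pi l)|^2$. For $|\lambda|\le\pi$ and $l\neq0$, we have $|\chi(\lambda+2\pi l)|\lesssim|\lambda|/|l|$. Since $\sum_{l\ne0}|l|^{2|d|-2}<\infty$, Cauchy–Schwarz shows that the terms $l\ne0$ contribute $O(|\lambda|\Omega)$ to each sum in (13).

As $w^{\pm1/2}\lesssim|\lambda|^{-|d|}$, it follows that

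$$\frac A{\sqrt w}=\frac{z\chi}{\sqrt{1+\eta}}+O(|\lambda|^{1-|d|}\Omega),\qquad \sqrt wX=z\chi\sqrt{1+\eta}+O(|\lambda|^{1-|d|}\Omega).$$

Now $|\chi|^2=1+O(\lambda^2)$ and $2|z||\lambda|^{1-|d|}\Omega\le|\lambda|^{2-2|d|}|z|^2+\Omega^2$. Therefore

$$\Big|\frac{|A|^2}w-|z|^2\Big|+\Big|\frac A{\sqrt w}-\sqrt wX\Big|^2\lesssim|\lambda|^p|z|^2+\Omega^2 .$$

Integrate this and use (12), together with $\|\Omega\|_*^2=\mu_f(|\lambda|>\pi)$. We obtain

$$|I_{\rm av}(f)-I(f)|\le U(f):=C\int\min(1,|\lambda|)^p\,d\mu_f .$$

Both sides are continuous in $g\in\widetilde W^{-d}$, so the bound extends to all $f\in W^d$. Finally, for $f\in V_j$, Lemma 4(a) gives

$$U(f)\lesssim I(f)\int_0^1x^{p-1}\min(1,\delta_j/x)\,dx\lesssim\delta_j^\sigma I(f).\qquad∎$$

To pass from averages to point values, let $Tf$ be the restriction to $(0,1)$ of the function with Fourier transform

$$\widehat{\mathrm{Ext}f}(\xi)\,\mathbf 1_{|\xi|\le\pi n}\big/\chi(\xi/n).$$

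Put $I_T(f)=I_{\rm av}(Tf)$.

**Lemma 6 (aliasing).** *For fixed $s>1/2$ and $t\in[0,1]$,*

$$|\mathrm{pt}(f)-\mathrm{av}(Tf)|_\Sigma\lesssim n^{\alpha_*-s}\|f\|_s,\tag{14}$$

$$|\mathrm{av}(Tf)-\mathrm{av}(f)|_\Sigma\lesssim\varepsilon^{-1}n^{-t}\|f\|_{d+t}.\tag{15}$$

*Proof.* The vector in (14) has entries $u(k/n)$, where $\hat u=\widehat{\mathrm{Ext}f}\,\mathbf 1_{|\xi|>\pi n}$. By Parseval and Cauchy–Schwarz,

$$\sum_{k\in\mathbb Z}|u(k/n)|^2=\frac{n^2}{2\pi}\int_{-\pi}^\pi\Big|\sum_{l\ne0}\hat u\big(n(\lambda+2\pi l)\big)\Big|^2d\lambda\lesssim n^{1-2s}\|f\|_s^2 .$$

We bound the smallest eigenvalue of $\Sigma$ as in [12]. For $x\in\mathbb R^n$ we have $|X|^2\le n|x|^2$. So the interval $|\lambda|\le1/n$ carries at most a fraction $1/\pi$ of $\|X\|_*^2=|x|^2$. Outside that interval, $w\gtrsim\min(1,n^{2d})$. Hence $|v|_\Sigma\lesssim\max(1,n^{-d})|v|$, and (14) follows.

The multiplier defining $T$ differs from $1$ by $O(\min(1,|\xi|/n))$. Thus $\|Tf-f\|_d\lesssim n^{-t}\|f\|_{d+t}$. Since $I_{\rm av}\lesssim I$, this gives (15). ∎

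**Lemma 7 (no boundary singularity).** *Let $1\le K\le K_1$ and $\delta=K/n$. Suppose that $\int|\lambda|^{2\ell}d\mu_f\lesssim\delta^{2\ell}I(f)$. Then both $I_{\rm pt}(f)$ and $I_T(f)$ equal*

$$I(f)-\int_{-\pi}^\pi\eta\,d\mu_f+O\big(\delta^{2\rho}I(f)\big).$$

*In particular, $|I_T(f)-I(f)|\lesssim\delta^\rho I(f)$.*

*Proof.* Write $g=g_f$. Hölder's inequality gives

$$\int|\lambda|^sd\mu_f\lesssim\delta^sI(f),\qquad 0\le s\le2\ell.\tag{16}$$

By (9) and the boundedness of $L$,

$$\|g\|_{\ell-1,\mathbb R}+\|f\|_{\ell-1}\lesssim K^\ell[g].$$

Also $n\le\delta^{-1/r_2}$ by (3). Our choice of $\ell$ therefore gives

$$\tau:=n^{3-\ell}\big(\|g\|_{\ell-1,\mathbb R}+\|f\|_{\ell-1}\big)\lesssim n^3\delta^\ell\sqrt{I(f)}\le\delta^{2\rho}\sqrt{I(f)}.\tag{17}$$

For any $g\in C_c^\infty(0,1)$, define $\tau$ by the same formula. Integration by parts gives $|\hat G(\lambda)|\lesssim\tau|\lambda|^{1-\ell}$. Since $\ell\ge3$, we have $\mu_f(|\lambda|>\pi)\lesssim\tau^2$, and the terms $l\ne0$ in (13) with $m=1$ sum to $O(\tau)$.

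Both $w$ and $1/w$ are integrable, so

$$\Big\|\frac A{\sqrt w}-\frac z{\sqrt{1+\eta}}\Big\|_*+\big\|\sqrt wX-z\sqrt{1+\eta}\big\|_*\lesssim\tau .$$

Now (12) and $(1+\eta)^{-1}=1-\eta+O(\eta^2)$ yield

$$\Big|I_{\rm pt}(f)-I(f)+\int_{-\pi}^\pi\eta\,d\mu_f\Big|\lesssim\int_{-\pi}^\pi\eta^2d\mu_f+\tau\sqrt{I(f)}+\tau^2 .$$

By density this inequality holds for all $g\in\widetilde W^{\ell-d}$, and so for our $g_f$. With (16) and (17), it proves the claim for $I_{\rm pt}$.

By (14) with $s=\ell-1$, we have $|\sqrt{I_T(f)}-\sqrt{I_{\rm pt}(f)}|\lesssim\tau$. This gives the claim for $I_T$. ∎

## 6. Proof of Theorem 2(a)

Let $\Theta=W^\alpha(R)$. The excluded case is $\rho=\beta=1$. In all other cases choose

$$\sigma=\begin{cases}\min(\rho,1),&\rho\ne1,\\ \beta,&\rho=1,\ \beta<1,\\ r_3/r_2,&\rho=1,\ \beta>1.\end{cases}$$

In the last case $0<\sigma<1$ by (4). So Lemma 5 applies in each case.

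By (5) and (14), $\Delta(I_{\rm pt},I_T)\lesssim n^{-r_1}$. It remains to compare $I_T$ with $I$.

Lemma 5 and (15), with $t=0$ and $t=1$, show that each $Q\in\{I_{\rm av},I_T\}$ satisfies

$$Q\lesssim I\ \text{ on }W^d,\qquad |Q-I|\le C\delta_j^\sigma I\ \text{ on }V_j\quad(2^j\le n).\tag{18}$$

Choose $J$ with $2^J\asymp n$, $2^J\le n$ and $C\delta_J^\sigma\le1/2$. By (5) and (8), replacing $f$ by $P_Jf$ in any of $I,I_{\rm av},I_T$ costs at most a constant times

$$\varepsilon^{-1}n^{-\beta}=n^{1/2-\alpha}\le n^{-r_1}.$$

We may therefore apply Lemma 3 on $P_J\Theta$ with $Q_0=I$. By (8),

$$e_j(f)=\varepsilon^{-1}2^{-j\beta}x_j(f),\qquad\text{where }\sum_jx_j(f)^2\lesssim1 .\tag{19}$$

**Case 1: $\beta\le\sigma$.** By (5) and (15) with $t=\beta$, we have $\Delta(I_T,I_{\rm av})\lesssim n^{1/2-\alpha}$.

Let $D=I_{\rm av}-I$. Polarising $|D|\le U$ gives $|D(u,v)|^2\le U(u)U(v)$. So Lemma 3(ii) applies with $a_j=C\delta_j^\sigma$. For $i\le j\le J$,

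$$\sqrt{a_ia_j}\,e_j(f)\lesssim2^{-(j-i)\sigma/2}\,\varepsilon^{-1}n^{-\beta}x_j(f).$$

Young's convolution inequality and (19) give $\Delta(I_{\rm av},I)\lesssim n^{1/2-\alpha}$. Thus $\Delta_n\lesssim n^{-r_1}$.

**Case 2: $\beta>\sigma$.** Apply Lemma 3(i) to $Q_1=I_T$, with $q=2\ell$ and $a_j=C\delta_j^\sigma$. For $2^j\le K_1$, Lemmas 4(b) and 7 allow $b_j=C\delta_j^\rho$. For $2^j>K_1$, take $b_j=a_j$. Since $e_j\lesssim(K_1/2^j)^\beta$, the resulting bound is a constant times $S_1+S_2$, where

$$S_1=\sum_{j\le J}\delta_j^\sigma\min\big(1,(K_1/2^j)^\beta\big),\qquad S_2=\sum_{2^j\le K_1}\delta_j^\rho\min\big(2^{j/2},\varepsilon^{-1}2^{-j\beta}\big).$$

The terms of $S_1$ decay geometrically on both sides of $2^j=K_1$, so $S_1\lesssim n^{-\sigma r_2}$. If $\rho>1$, this is $n^{-r_2}$. If $\rho\le1$, then $\beta>\rho$, and $\sigma r_2\ge r_3$ by (4) and the choice of $\sigma$.

If $\beta>\rho$, the terms of $S_2$ decay geometrically on both sides of $2^j=K_2$. So $S_2\lesssim n^{-r_3}$ by (3).

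If $\beta\le\rho$, then necessarily $\beta>\sigma=1$, so $r_2<\alpha-1/2$. Each term of $S_2$ is at most $\varepsilon^{-1}n^{-\beta}$. Hence $S_2\lesssim n^{1/2-\alpha}\log n\lesssim n^{-r_2}$.

In all cases $S_1+S_2\lesssim n^{-r_2}+n^{-r_3}$. ∎

## 7. Proof of Theorem 2(b)

### Aliasing

As is usual for independent errors (see [8]), we use a function that vanishes on the grid. Take $\varphi\in C_c^\infty(0,1)$ with $\|\varphi\|_{L^2}=1$, and let

$$u_n(t)=\varphi(t)(1-\cos2\pi nt).\tag{20}$$

Then $I_{\rm pt}(u_n)=0$. Since $\hat\varphi$ decays rapidly, $\|\varphi\cos(2\pi n\cdot)\|_{s,\mathbb R}\lesssim n^s$ for every real $s$. In particular $\|u_n\|_\alpha\lesssim n^\alpha$.

We have $\langle u_n,\varphi\rangle\to1$ and $\langle u_n,\varphi\cos(2\pi n\cdot)\rangle\to-1/2$. By duality, $\|u_n\|_d\gtrsim\max(1,n^d)$.

For small $c>0$, the function $f=cn^{-\alpha}u_n$ therefore lies in $W^\alpha(R)$ and satisfies $\sqrt{I(f)}\gtrsim n^{\alpha_*-\alpha}$. By (6),

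$$\Delta_n\gtrsim\min(1,n^{-r_1}).\tag{21}$$

This argument is valid for every $\alpha>0$.

### The boundary

Let $K=K_1$, $v_0(t)=e^{-Kt}$ and $v_1(t)=e^{-K(1-t)}$. Reflection preserves $I$, so $I(v_0)=I(v_1)$.

Reversing the order of coordinates preserves $\Sigma$ and maps $\mathrm{pt}(v_0)$ to $e^{-K/n}\mathrm{pt}(v_1)$. Hence

$$\sqrt{I_{\rm pt}(v_0)}=e^{-K/n}\sqrt{I_{\rm pt}(v_1)}.\tag{22}$$

Extend $e^{-x}$ from $[0,\infty)$ to a Schwartz function and rescale. This gives $\|v_i\|_\alpha\lesssim K^{\alpha-1/2}$.

Next take a nonzero $\psi\ge0$ in $C_c^\infty(0,1)$. Then $\langle v_0,\psi(K\cdot)\rangle\asymp K^{-1}$ and $[\psi(K\cdot)]\asymp K^{-1/2-d}$. So $\sqrt{I(v_i)}\gtrsim\varepsilon^{-1}K^{d-1/2}$.

Put $f_i=c\,v_i/\sqrt{I(v_i)}$. Then $\|f_i\|_\alpha\lesssim c\,\varepsilon K^\beta=c$, so $f_0,f_1\in W^\alpha(R)$ for a small fixed $c>0$. Both satisfy $\sqrt{I(f_i)}=c$. By (22), at least one of them satisfies

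$$\Big|\log\big(\sqrt{I_{\rm pt}(f_i)}/c\big)\Big|\ge\frac K{2n}.$$

The function $\Psi$ is increasing and $\Psi'(c)>0$. So (6) gives $\Delta_n\gtrsim K/n=n^{-r_2}$.

### The spectrum

Assume that the order $\rho$ is exact. Let $K=\lfloor cK_2\rfloor$ with $c>0$ small, and put $\delta=K/n$. Fix a nonzero $\psi\in C_c^\infty(0,1)$ with $\int\psi=0$. Let $Z$ be the $K$-dimensional space of functions $f=Lg$ with

$$g(t)=\sum_{k=0}^{K-1}\theta_k\psi(Kt-k),\qquad\theta\in\mathbb R^K .$$

For $s>-1$,

$$\int|\hat g|^2|\xi|^sd\xi=K^{s-1}\int_{-\pi}^\pi\Big|\sum_k\theta_ke^{-ikx}\Big|^2\Lambda_s(x)\,dx,$$

where $\Lambda_s(x)=\sum_l|\hat\psi(x+2\pi l)|^2|x+2\pi l|^s$.

The function $\Lambda_s$ is continuous because $\hat\psi(0)=0$. It is positive because the numbers $\hat\psi(x+2\pi l)$ are the Fourier coefficients of the nonzero function $\psi(t)e^{-ixt}$ on $[0,1]$. So the integral is of order $K^{s-1}|\theta|^2$.

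Together with (9), this shows that uniformly on $Z$, for each fixed $s\ge0$,

$$\int|\lambda|^sd\mu_f\asymp\delta^sI(f),\qquad\|f\|_\alpha\lesssim\varepsilon K^\beta\sqrt{I(f)}.\tag{23}$$

Exactness of the order gives

$$\big|\eta\mathbf 1_{[-\pi,\pi]}-\kappa|\lambda|^\rho\big|\le\tfrac12|\kappa||\lambda|^\rho+C|\lambda|^{\rho+1}\quad\text{on }\mathbb R.$$

By Lemma 7 and (23), there is therefore $\vartheta\asymp\delta^\rho$ such that, on all of $Z$,

$$I_{\rm pt}\le(1-\vartheta)I\ \text{ if }\kappa>0,\qquad I_{\rm pt}\ge(1+\vartheta)I\ \text{ if }\kappa<0.\tag{24}$$

We now compare Bayes risks, as in [3]. Choose coordinates $y\in\mathbb R^K$ on $Z$ with $I=|y|^2$. Take the prior $N(0,\mathrm{Id})$ and the loss $\mathbf 1\{|\hat y-y|^2>K/2\}$.

With information matrix $Q$, the posterior is Gaussian with covariance $(\mathrm{Id}+Q)^{-1}$. By Anderson's inequality the posterior mean is a Bayes rule. So the Bayes risk is

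$$\mathbb P\big(\zeta^\top(\mathrm{Id}+Q)^{-1}\zeta>K/2\big),\qquad\zeta\sim N(0,\mathrm{Id}).$$

In (2) this equals $\mathbb P(\chi_K^2>K)$. In (1), by (24), it is at least $\mathbb P(\chi^2_K>K(1-\vartheta/2))$ if $\kappa>0$, and at most $\mathbb P(\chi^2_K>K(1+\vartheta/2))$ if $\kappa<0$.

The $\chi_K^2$ density is of order $K^{-1/2}$ on $[K-\sqrt K,K+\sqrt K]$. So the two risks differ by at least a constant times

$$\min(1,\vartheta\sqrt K)\asymp\min(1,n^{-r_3}).$$

By (23), the ball $|y|^2\le2K$ lies in $W^\alpha(R)$ when $c$ is small. Conditioning the prior on this ball changes each Bayes risk by at most $\mathbb P(\chi_K^2>2K)\le e^{-c'K}$. This is negligible, since $K$ grows like a power of $n$.

Bayes risks for a loss with values in $[0,1]$ differ by at most $\Delta_n$. Hence $\Delta_n\gtrsim\min(1,n^{-r_3})$. ∎

## 8. Proof of Theorem 1

For fGN, $w(\lambda)=\sum_l(w_0|\chi|^2)(\lambda+2\pi l)$. Thus

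$$1+\eta(\lambda)=\frac{\sin^2(\lambda/2)}{(\lambda/2)^2}\Big(1+|\lambda|^{1+2H}\sum_{l\ne0}|\lambda+2\pi l|^{-1-2H}\Big).$$

So fGN has exact order $1+2H$ when $H<1/2$, and order $2$ when $H\ge1/2$.

**Part (b).** For $H<1/2$ this is Theorem 2. For $H\ge1/2$ it suffices to check that $r_3(\rho)\ge\min(r_1,r_2)$ whenever $\rho\ge2$. If $\beta\le\rho$, then $r_3\ge\alpha-1/2\ge r_1$ by (4). If $\beta>\rho$, then $\alpha>3/2$, and so $r_3>1>r_2$.

**Part (a), sufficiency.** Let $\alpha>\alpha_*$. Theorem 2(a) with $\rho=1/2$ gives equivalence on every $W^\alpha(R)$, since all three exponents are positive. A Hölder ball of order $\alpha$ lies in a ball of $W^{\alpha'}$ for every $\alpha'\in(\alpha_*,\alpha)$, so it is covered too.

For $\Theta_H(\alpha,R)$, take $\phi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[0,1]$. We have $|\omega_k-k\pi|<\pi/4$ by [12, proof of Lemma 3]. So Cauchy–Schwarz gives

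$$\Big|\sum_k\theta_k\hat\phi(\xi-2\omega_k)\Big|^2\lesssim\sum_k|\theta_k|^2|\hat\phi(\xi-2\omega_k)| .$$

Integrating against $(1+\xi^2)^\alpha$ shows that $\Theta_H(\alpha,R)$ lies in a ball of $W^\alpha$. The same then holds for its subclass $\Theta_H^{\rm sym}(\alpha,R)$.

**Part (a), necessity.** Let $0<\alpha\le\alpha_*$, so that $\alpha<1$. By the proof of (21), it suffices to show that $cn^{-\alpha}u_n\in\Theta$ for some fixed $c>0$. This is immediate for Sobolev and Hölder balls.

For the other two classes we use two facts from [12, Lemmas 3 and 5] about an expansion $u=\sum_k\theta_ke^{2i\omega_k\cdot}$:

- $\sum_k|\theta_k|^2\lesssim\|u\|_{L^2}^2$;
- $\sum_k(1+|k|)^2|\theta_k|^2\lesssim\|u\|_1^2$, provided that $\int_0^1u'(t)(t-t^2)^{1/2-H}dt=0$.

Fix a two-dimensional space of functions in $C_c^\infty(0,1)$ that are odd about $1/2$. For each $n$, choose a unit vector $\varphi$ in this space such that $u_n$ in (20) satisfies the integral condition. The estimates leading to (21) are uniform in this choice, and $u_n=-u_n(1-\cdot)$.

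The two facts and Hölder's inequality give $\sum_k(1+|k|)^{2\alpha}|\theta_k|^2\lesssim n^{2\alpha}$ for the coefficients of $u_n$. So $cn^{-\alpha}u_n\in\Theta_H^{\rm sym}(\alpha,R)\subset\Theta_H(\alpha,R)$ for small $c$. ∎

The proof of part (a) used only that the noise has order $1/2$. Theorem 1(a) therefore holds for all such noise. For noise of order $2$, including normalised ARFIMA errors, the proof of part (b) gives $\Delta_n(W^\alpha(R))\asymp n^{-\min(r_1,r_2)}$ for every $H\in(0,1)$ and $\alpha>\alpha_*$.
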